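\documentclass[oneside,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\tbE}{\tilde{\mathbb E}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bX}{\mathbf X}
\newcommand{\bB}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\bt}{\mathbf t}
\newcommand{\bj}{\mathbf j}
\newcommand{\one}{\mathbf 1}
\newcommand{\fe}{\mathfrak e}
\newcommand{\sS}{\mathsf S}
\newcommand{\sC}{\mathsf C}
\newcommand{\sT}{\mathsf T}
\newcommand{\sN}{\mathsf N}
\newcommand{\eps}{\varepsilon}
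\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Optimal universality for nonlinear disordered diffusions]{Nonlinear diffusions interacting through random matrices and tensors: universality at the optimal rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $N$ diffusions with nonlinear drift and nonlinear, possibly degenerate, noise. They are coupled through random matrices or tensors with independent sub-exponential entries and an arbitrary variance profile. If two ensembles of order-$p$ couplings share their first $k\ge2$ moments, we prove that the expectations of smooth averaged observables up to time $T$ differ by at most $Ce^{CT}N^{-(p-1)(k-1)/2}$. The power of $N$, the exponential growth in $T$ and the tail assumption are all optimal. Dembo and Gheissari proved the case $p=k=2$ for affine systems at fixed $T$. Our proof rests on Schatten norm estimates for the derivatives of the solution in the couplings. It applies to soft-spin SK dynamics, random neural networks and spherical mixed $p$-spin glasses, at every temperature including zero.
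\end{abstract}
\maketitle

\section{Introduction}

The dynamics of mean-field spin glasses and of random neural networks are large systems of differential equations with random couplings. Their limits were first derived for Gaussian couplings \cite{SCS,BAG,BADG}. One expects other couplings with the same two moments to give the same behavior. We ask how accurate this is, and for how long it remains true.

Dembo and Gheissari \cite[Theorem 1]{DG} treated the system
\begin{equation}\label{eq:affine}
d\bX_t=(\bJ^T\bX_t+\boldsymbol\Lambda^T\bX_t+\mathbf h)\,dt+\boldsymbol\Sigma(\bX_t)\,d\bB_t\,,
\end{equation}
with $\boldsymbol\Sigma$ diagonal and affine. They showed that changing the law of $\bJ$, while keeping its means and variances, moves the expectation of an averaged monomial by at most $C(T)N^{-1/2}$. Their proof expands the semigroup in powers of the generator. It needs a linear drift for the series to converge, and it gives $C(T)=e^{O(T^2)}$. They raise the problem of removing linearity, in particular for $p$-spin models \cite[Remark 1.5]{DG}.

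Several nonlinear models have been treated by other means. For asymmetric matrices and non-degenerate additive noise, universality was proved in \cite{DLZ}. Arnese and Hu \cite{AH} obtained the rate $N^{-1/2}$ in Wasserstein distance for that model, and Touboul \cite{To} allowed nonlinear interactions with a logarithmic rate. Celentano, Cheng and Montanari \cite{CCM} proved universality, without a rate, for a class of flows driven by i.i.d.\ data matrices. In discrete time, universality of message passing goes back to \cite{BLM,CL}. The closest quantitative result is due to Han \cite{Han}. For $t$ steps of a Lipschitz first order method with a sub-Gaussian matrix, he bounds the error at each coordinate by $(\log N)^{Ct^3}N^{-1/2}$. Since the number of steps enters the exponent, this rate does not pass to continuous time.

We prove a sharp bound in continuous time for a general nonlinear class. The couplings may be symmetric or not, and of any order. The noise may depend on the state, or vanish. There is no logarithmic loss, each further matching moment improves the rate, and universality holds up to time $c\log N$, which is the optimal order.

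\subsection{Setup: diffusions with random nonlinear interactions}
Fix $d\ge1$ and $P\ge2$. For $2\le p\le P$ let $\bA^{(p)}=(A_e)_{e\in[N]^p}$ be a random tensor, and put $J_e=N^{-(p-1)/2}A_e$. Write $\bA,\bJ$ for the collections of all these entries. A \emph{block} is an orbit $\fe\subset[N]^p$ under permutations of the $p$ indices, and $A_\fe=(A_e)_{e\in\fe}$.

The state is $\bX=(X_j)_{j\le N}$ with $X_j=(X_j^1,\dots,X_j^d)\in\bR^d$. Given functions $\phi_j$ and a deterministic $Nd\times Nd$ matrix $\Lambda$, define
\[
u=\frac1N\sum_j(X_j^1)^2,\qquad v_j=\phi_j(X_j,u)\in\bR^d,\qquad
G_j^{(p)}=\sum_{e\in[N]^p:\,e_1=j}J_e\,v_{e_2}\cdots v_{e_p},\qquad y=\Lambda v\,.
\]
Products in $\bR^d$ are taken componentwise. With $G_j=(G_j^{(p)})_{2\le p\le P}$ and $Z_j=(X_j,G_j,y_j,u)$, we consider
\begin{equation}\label{eq:sde}
dX_j=b_j(t,Z_j)\,dt+\sigma_j(t,Z_j)\,dB_j\,,\qquad 1\le j\le N\,,
\end{equation}
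where the $B_j$ are independent standard Brownian motions in $\bR^d$.

\medskip\noindent\textbf{Notational comment.}
We write $|\cdot|$ for the Euclidean norm, $\|Q\|$ for the operator norm of a matrix and $\|\xi\|_s$ for the $L^s(\bP)$ norm. Constants $C$ may change from line to line. They depend on the bounds in our hypotheses and on fixed exponents, but never on $N$ or $T$. A tilde marks the system with couplings $\tilde\bA$.

\subsection{Main results}

\begin{hypothesis}\label{hyp:1}
The vectors $A_\fe$, the initial state $\bX_0$ and $\bB$ are mutually independent. Moreover $\bE A_e=0$, $\bE e^{|A_e|/C_\star}\le2$, and $\sup_{N,j}\|X_j(0)\|_s<\infty$ for every $s$.
\end{hypothesis}

We call such a law of $\bA$ \emph{admissible}. The joint law within a block is free, so symmetric, independent and partially correlated entries are all covered. The coordinates of $\bX_0$ may be dependent.

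\begin{hypothesis}\label{hyp:2}
The coefficients are Borel in $t$ and smooth in $z=(x,g,y,u)$. They and each of their $z$-derivatives are bounded by a polynomial in $|z|$, uniformly in $t,j,N$. In addition:
\begin{enumerate}
\item[(a)] The norms $\|\Lambda\|$, $\|\Lambda\|_{\infty\to\infty}$ and the derivatives $\partial_x\phi_j$, $\partial_{(g,y)}b_j$, $\partial_{(x,g,y)}\sigma_j$ are bounded by $C_\star$.
\item[(b)] $\partial_xb_j+(\partial_xb_j)^T\le C_\star I$ and $|\sigma_j|\le C_\star(1+|x|+|y|)$.
\item[(c)] Either $P=2$ and no coefficient depends on $u$, or else $|v|^2\le C_\star N$ in every state and
\[
|\partial_u\psi_j|\le C_\star(1+|x^1|+|g|+|y|)\,\one\{u\le C_\star\}\qquad\text{for }\psi\in\{\phi,b,\sigma\}.
\]
\end{enumerate}
\end{hypothesis}

Condition (b) is one-sided, so it allows confining potentials. Condition (c) prevents blow-up when $P\ge3$. Our observables involve $m$ sites and $r$ times $\bt=(t_1,\dots,t_r)$:
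\begin{equation}\label{eq:F}
F(\bt)=\frac1{N^m}\sum_{\bj\in[N]^m}a_\bj\,f_\bj\big(Z_{j_i}(t_l):i\le m,\ l\le r\big),\qquad \frac1{N^m}\sum_\bj a_\bj^2\le1\,.
\end{equation}
Here $a_\bj$ and $f_\bj$ are deterministic. The $f_\bj$ are smooth, and they and each of their derivatives have polynomial growth, uniformly in $\bj$ and $N$.

\begin{maintheorem}\label{thm:main}
Let $\bA,\tilde\bA$ satisfy Hypothesis~\ref{hyp:1} with the same $\bX_0$, and assume Hypothesis~\ref{hyp:2}. Suppose that for each block $\fe$ of order $p$, the vectors $A_\fe$ and $\tilde A_\fe$ have the same joint moments up to degree $k_p\ge2$. Then for each $s\ge1$ there is $C$ such that, for all $N$ and all $T\le\sqrt N/C$,
\[
\sup_{\bt\in[0,T]^r}\big\|\,\bE[F(\bt)\mid\bX_0]-\tbE[F(\bt)\mid\bX_0]\,\big\|_s\le Ce^{CT}\sum_{p=2}^PN^{-(p-1)(k_p-1)/2}\,.
\]
In particular, the same bound holds for $|\bE F(\bt)-\tbE F(\bt)|$.
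\end{maintheorem}

If the order $p$ is absent from both systems, then $k_p$ may be taken as large as we like. The same estimates give concentration, and hence universality of whole trajectories.

\begin{maintheorem}\label{thm:conc}
In the setting of Theorem~\ref{thm:main}, realize the two systems on one probability space in any way that gives them the same $\bX_0$. For all $s\ge1$ and $\eps>0$ there is $C$ such that, for $T\le\sqrt N/C$,
\[
\Big\|\sup_{\bt\in[0,T]^r}\big|F(\bt)-\bE[F(\bt)\mid\bX_0]\big|\Big\|_s+\Big\|\sup_{\bt\in[0,T]^r}\big|F(\bt)-\tilde F(\bt)\big|\Big\|_s\le Ce^{CT}N^{-1/2+\eps}\,.
\]
Hence $\sup_{\bt\in[0,c\log N]^r}|F(\bt)-\tilde F(\bt)|\to0$ almost surely, for some $c>0$.
\end{maintheorem}

The corresponding results of \cite{DG} require constant noise, quadratic observables, and a concentration hypothesis on the couplings that excludes random signs. Our last theorem shows that Theorem~\ref{thm:main} is sharp.

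\begin{maintheorem}\label{thm:sharp}
In \textup{(a)} and \textup{(b)}, only the order $p$ is present, and its entries are i.i.d.\ with centered sub-exponential law $\nu$ or $\tilde\nu$.
\begin{enumerate}
\item[(a)] \emph{Rate.} If $\nu,\tilde\nu$ share exactly their first $k$ moments, there is a system satisfying Hypothesis~\ref{hyp:2} with $|\bE F(T)-\tbE F(T)|=c\,(e^T-1)^{k+1}N^{-(p-1)(k-1)/2}$ for some $c>0$.
\item[(b)] \emph{Time.} If $\nu\ne\tilde\nu$, there are such a system and a bounded $F$ for which $|\bE F(T)-\tbE F(T)|$ is a positive constant at $T=\log(1+N^{(p-1)/2})$.
\item[(c)] \emph{Tails.} If a symmetric matrix $\bA$ has zero diagonal and $\bE e^{\lambda|A_{12}|}=\infty$ for all $\lambda>0$, then $\bE F(T)$ can be infinite for every $T>0$, even for \eqref{eq:affine}.
\item[(d)] \emph{Deterministic interactions.} Theorem~\ref{thm:main} is false without the bound on $\|\Lambda\|$.
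\end{enumerate}
\end{maintheorem}

\begin{rem}
To recover \eqref{eq:affine}, take $P=d=2$ and let the second component of $X_j$ be the martingale part of the first. Let $y$ hold the linear forms in the drift and in the noise. This gives \cite[Theorem 1]{DG} whenever the matrix $(\sigma_{ij})$ defining $\boldsymbol\Sigma$ has bounded operator norm, for instance when it is zero, diagonal or symmetric. That paper bounds only the column sums of $(\sigma_{ij})$, and we do not cover the remaining cases.

Our bounds concern averages over sites, unlike \cite{Han} and \cite[Proposition 2.1]{DG}. By the choice of $a_\bj$, they hold for $\bE f(Z_j)$ in root mean square over $j$. They also hold for any $m$ prescribed sites when both systems are exchangeable. We do not prove the sharp rate at a prescribed site of an inhomogeneous system.
\end{rem}

\subsection{Proof strategy}
Put $n=N^{p-1}$. Replacing the $Nn$ couplings of order $p$ by Lindeberg's method \cite{Ch} produces the error $n^{-(k+1)/2}\sum_e\kappa_e\,\bE[\partial_e^{k+1}F]$, where $\partial_e=\partial/\partial J_e$ and $\kappa_e=O(1)$. A single derivative has size $N^{-1/2}$. Summing absolute values therefore loses a factor $\sqrt N$, and gives nothing when $p=k=2$. We must show that the signed sum is $O(n)$. A signed sum of this kind also appears in \cite{Han}, where it is bounded by a recursive leave-$k$-out argument.

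We instead regard $(\partial_e^lX_j)_{j,e}$ as a single $N\times Nn$ matrix. It solves a linear equation whose coefficients act on the left, and whose forcing is made of entrywise products of lower derivatives. Schatten norms are propagated by such equations, even with multiplicative noise. They also control the Euclidean norms of the rows, and by Cauchy--Schwarz these control the signed row sums of an entrywise product. The induction on $l$ thus closes with no loss in $N$. Leave-one-out is used only once, to bound the moments of a spin.

\subsection{Applications}

\subsubsection{Soft-spin SK dynamics and neural networks}
Let $U$ be a polynomial of even degree with positive leading coefficient, and let $\beta\in(0,\infty]$. Hypothesis~\ref{hyp:2} holds for
\[
dX_j=\Big(\sum_iJ_{ji}X_i-U'(X_j)\Big)dt+\sqrt{2/\beta}\,dB_j\qquad\text{and}\qquad \dot X_j=-X_j+\sum_iJ_{ji}\tanh X_i\,.
\]
For Gaussian couplings versus random signs with the same variance profile, three moments match. The error in Theorem~\ref{thm:main} is then $Ce^{CT}N^{-1}$.

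\subsubsection{Spherical mixed $p$-spin glasses}
Take scalar spins with $|\bX_0|^2=N$, and let $\bar G=\sum_pG^{(p)}$ with $v=\bX$. For symmetric tensors, $\bar G$ is the gradient of the mixed $p$-spin Hamiltonian. The soft and hard spherical dynamics are
\begin{align}
d\bX&=-\big(\bar G+V'(u)\bX\big)dt+\sqrt{2/\beta}\,d\bB\,,\label{eq:soft}\\
d\bX&=-\big(I-\bX\bX^T/N\big)\big(\bar G\,dt-\sqrt{2/\beta}\,d\bB\big)-\tfrac{N-1}{\beta N}\bX\,dt\,.\label{eq:hard}
\end{align}
Here $V$ is a polynomial of degree greater than $P/2$ with positive leading coefficient.

\begin{cor}
Under Hypothesis~\ref{hyp:1}, for every $\beta\in(0,\infty]$, Theorems~\ref{thm:main} and~\ref{thm:conc} hold for \eqref{eq:soft} and \eqref{eq:hard}, with $Z_j=(X_j,G_j,B_j)$ in \eqref{eq:F}.
\end{cor}

This covers the correlation, the integrated response and the energy. For the pure $p$-spin model, their expectations for Gaussian couplings and for random signs differ by at most $Ce^{CT}N^{-(p-1)}$.

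\begin{proof}
We add $B_j$ as a second spin component and localize, using the norm $\|\bJ\|_*$ and the event $\Omega$ of Section~\ref{sec:local}. For \eqref{eq:soft} and a scalar Brownian motion $W$,
\[
du=2\theta_t\,dt+\big(8u/(\beta N)\big)^{1/2}dW,\qquad \theta_t\le\beta^{-1}-uV'(u)+C\|\bJ\|_*(1+u)^{P/2}.
\]
On $\Omega$ we have $\theta_t\le-1$ whenever $u\ge u_1$, for a constant $u_1\ge1$. For large $N$, the drift of $e^{\sqrt Nu}$ is then at most $C\sqrt Ne^{\sqrt Nu_1}$ until $u$ reaches $u_1+1$. So on $\Omega$ this level is reached by time $T$ with probability at most $(1+CT\sqrt N)e^{-\sqrt N}$. Until then, \eqref{eq:soft} agrees with the system having $\phi=\chi(u)x$ and $V'$ replaced by $\chi V'$, for a smooth cutoff $\chi$. That system satisfies Hypothesis~\ref{hyp:2}.

For \eqref{eq:hard}, define $\rho$ by $\rho_0=1$ and
\[
d\rho/\rho=-N^{-1}\big\langle\bX,\bar G\,dt-\sqrt{2/\beta}\,d\bB\big\rangle+\big(\tfrac{N-1}{\beta N}-\log\rho\big)dt\,.
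\]
The cross-variation of $\rho$ and $\bX$ vanishes. Hence $\hat\bX=\rho\bX$ solves
\[
d\hat\bX=-(\rho\,\bar G+\hat\bX\log\rho)\,dt+\rho\sqrt{2/\beta}\,d\bB\,.
\]
This has the form \eqref{eq:sde}, with $u=\rho^2$ and $\phi=x/\sqrt u$. On $\Omega$ we have $d\log\rho=(O(1)-\log\rho)\,dt+\sqrt{2/(\beta N)}\,dW$. The previous argument, applied to $e^{\pm\sqrt N\log\rho}$, keeps $\rho$ in a compact subset of $(0,\infty)$ with the same probability bound. Multiplying the coefficients by a cutoff in $u$ again gives Hypothesis~\ref{hyp:2}.

Finally, the original observables obey the first bound in \eqref{eq:crudeF}. On the sphere this is immediate. For \eqref{eq:soft} it follows from the Burkholder--Davis--Gundy inequality, as the drift of $(1+u)^s$ is at most $C(1+\|\bJ\|_*)^C$. By Cauchy--Schwarz, the exceptional events contribute at most $Ce^{CT-\sqrt N/C}$.
\end{proof}

\section{A priori estimates}
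This section bounds the couplings, gives an energy estimate for linear matrix equations, and controls the moments of each spin. All estimates are uniform over admissible laws.

\subsection{Localizing the couplings}\label{sec:local}
Define
\[
\|\bJ\|_*=N^{-1/2}\max_p\sup_{|w_1|,\dots,|w_p|\le1}\big|\langle\bA^{(p)},w_1\otimes\cdots\otimes w_p\rangle\big|\,.
\]
Then
\begin{equation}\label{eq:multilin}
|\bJ^{(p)}(\cdot,w_2,\dots,w_p)|\le\|\bJ\|_*\,N^{-(p-2)/2}\,|w_2|\cdots|w_p|\,.
\end{equation}

\begin{lem}\label{lem:norm}
There is $K_0$ such that $\bP(\|\bJ\|_*>K)\le Ce^{-K\sqrt N/C}$ for all $K\ge K_0$.
\end{lem}

\begin{proof}
We use a chaining argument in the spirit of \cite{ALLPT}. Let $\mathcal T\subset\bR^{pN}$ be the product of $p$ unit balls, and let $W_w=\langle\bA^{(p)},w_1\otimes\cdots\otimes w_p\rangle$. On $\mathcal T$, the tensor product is $C$-Lipschitz both from $\ell^2$ to $\ell^2$ and from $\ell^\infty$ to $\ell^\infty$. Bernstein's inequality for the independent blocks gives
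\[
\bP\big(|W_w-W_{w'}|>C\sqrt\lambda\,\|w-w'\|_{\ell^2}+C\lambda\|w-w'\|_{\ell^\infty}\big)\le2e^{-\lambda}.
\]
For such increments, on a set of bounded diameter in both metrics, \cite[Theorem 3.5]{Di} gives
\[
\bP\Big(\sup_{\mathcal T}|W_w|>C\big(\gamma_2(\mathcal T,\ell^2)+\gamma_1(\mathcal T,\ell^\infty)+\lambda\big)\Big)\le e^{-\lambda},\qquad\lambda\ge1\,.
\]
By Talagrand's theorem \cite{Ta}, the sum of these two functionals is at most $C\,\bE\sup_{w\in\mathcal T}\langle w,\mathcal E\rangle$, where $\mathcal E$ has i.i.d.\ symmetric exponential entries. This is at most $C\sqrt N$.
\end{proof}

From now on $\Omega=\{\|\bJ\|_*\le K_0+1\}$. Write \eqref{eq:sde} as
\[
d\bX=\bb\,dt+\sum_{j\le N}\sum_{\ell\le d}\Pi_j\bs^\ell\,dB_j^\ell\,,
\]
where $\Pi_j$ projects $\bR^{Nd}$ onto site $j$. We view $u,v,G,y,\bb,\bs^\ell$ as functions of $(\bX,\bJ)$, and write $D$ for the Jacobian in $\bX$. We have $|Du|=2\sqrt{u/N}$. In the second case of Hypothesis~\ref{hyp:2}(c), we also have $|G|+|y|\le C(1+\|\bJ\|_*)\sqrt N$. So the rank-one matrices $\partial_u\psi\otimes Du$ have norm at most $C(1+\|\bJ\|_*)$, and at most $C$ for $\psi=\phi$. With \eqref{eq:multilin}, this gives in both cases
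\begin{equation}\label{eq:jac}
\|Dv\|,\ \|DG\|,\ \|Dy\|,\ \|D\bs^\ell\|\le L\,,\qquad D\bb+D\bb^T\le LI\,,\qquad L=C(1+\|\bJ\|_*)\,.
\end{equation}
Hypothesis~\ref{hyp:2} also gives $|G|\le C\|\bJ\|_*|v|$ and
\begin{equation}\label{eq:growth}
|v_j|\le C(1+|X_j|)\,,\qquad X_j\cdot b_j\le C(1+|X_j|)(1+|X_j|+|G_j|+|y_j|)\,.
\end{equation}
Thus $\mathcal N_t=1+|\bX_t|^2/N$ has drift at most $C(1+\|\bJ\|_*)\mathcal N_t$, and its quadratic variation grows at rate at most $C\mathcal N_t^2$. So \eqref{eq:sde} has a unique global strong solution. By It\^o's formula and the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:crude}
\bE\Big[\sup_{t\le T}\mathcal N_t^s\,\Big|\,\bJ\Big]\le Ce^{C(1+\|\bJ\|_*)T}\,.
\end{equation}
By Lemma~\ref{lem:norm}, the right side has expectation at most $Ce^{CT}$ when $T\le\sqrt N/C$. For such $T$, polynomial growth gives an exponent $c_0$, independent of $s$, with
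\begin{equation}\label{eq:crudeF}
\Big\|\sup_{\bt\in[0,T]^r}|F(\bt)|\Big\|_s\le CN^{c_0}e^{CT},\qquad\|F(\bt)-F(\bt')\|_s\le CN^{c_0}e^{CT}|\bt-\bt'|^{1/2}\,.
\end{equation}

\subsection{An energy estimate for linear matrix equations}
Call a seminorm $\sN$ on matrices \emph{invariant of even degree $q$} if it has two properties. First, $\sN(QY)\le\|Q\|\sN(Y)$ for all matrices $Q$. Second, $\sN(Y)^q=\mathcal P(Y,\dots,Y)$ for a multilinear form $\mathcal P$ with $|\mathcal P(Y^1,\dots,Y^q)|\le\prod_i\sN(Y^i)$. Examples are the Euclidean norm of a vector and the Schatten $q$-norm.

\begin{lem}\label{lem:energy}
Let $Y$ be a matrix with $Nd$ rows that solves
\begin{equation}\label{eq:linear}
dY=(S^0Y+R^0)\,dt+\sum_{j,\ell}\Pi_j(S^\ell Y+R^\ell)\,dB_j^\ell\,,
\end{equation}
with progressively measurable, locally bounded coefficients. Suppose that $S^0+(S^0)^T\le LI$ and $\|S^\ell\|\le L$ for $1\le\ell\le d$, with $L$ deterministic. If $\sN$ is invariant of degree $q$ and $s$ is a multiple of $q$, then for some $C=C(s,d,L)$,
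\[
\bE\,\sN(Y_t)^s\le e^{Ct}\,\bE\,\sN(Y_0)^s+C\sum_{\ell=0}^d\int_0^te^{C(t-\tau)}\,\bE\,\sN(R^\ell_\tau)^s\,d\tau\,.
\]
\end{lem}

\begin{proof}
The polynomial $\Psi=\sN^s$ satisfies
\[
|\Psi'(Y)[H]|\le s\,\sN(Y)^{s-1}\sN(H)\,,\qquad|\Psi''(Y)[H,H]|\le s^2\,\sN(Y)^{s-2}\sN(H)^2 .
\]
Since $\|e^{hS^0}\|\le e^{hL/2}$ for $h\ge0$, we have $\Psi'(Y)[S^0Y]\le sL\Psi(Y)/2$. For the It\^o correction, let $Q=\sum_j\epsilon_j\Pi_j$ with independent random signs $\epsilon_j$. Then $\|Q\|=1$, so
\[
\sum_j\Psi''(Y)[\Pi_jH,\Pi_jH]=\bE_\epsilon\Psi''(Y)[QH,QH]\le s^2\,\sN(Y)^{s-2}\sN(H)^2\,.
\]
By Young's inequality, the drift of $\Psi(Y)$ is at most $C\Psi(Y)+C\sum_\ell\sN(R^\ell)^s$. Multiply by $e^{-Ct}$, localize, and use Fatou's lemma.
\end{proof}

The event $\Omega$ is known at time zero. By \eqref{eq:jac}, the lemma therefore applies to the linearization of \eqref{eq:sde}, with $\one_\Omega$ inside each expectation.

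The lemma also shows that, for fixed $N$, the map $\bJ\mapsto\bX_t$ is smooth into every $L^s$, and that its derivatives solve the formally differentiated equations. Indeed, with \eqref{eq:crude} it gives $\bX(\bJ+h)-\bX(\bJ)=O(|h|)$ in every $L^s$. After subtracting the solution of the linearized equation, this difference solves \eqref{eq:linear} with forcing $O(|h|^2)$ in every $L^s$. The same two steps apply inductively to the derivatives, whose equations have the same linear part.

\subsection{Moments of a single spin}
Call a random variable $\xi$, built from the process on $[0,T]$, \emph{tame} if
\[
\|\one_\Omega\,\xi\|_s\le C_se^{C_sT}\qquad\text{for every }s.
\]
The constants must be uniform in $N$, $T$, the admissible law, and any times or indices on which $\xi$ depends. Sums, products, averages and positive powers of tame variables are tame.

\begin{lem}\label{lem:site}
The variables $|Z_i(t)|$, for $i\le N$ and $t\le T$, are tame.
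\end{lem}

\begin{proof}
Let $\bJ^{[i]}$ be $\bJ$ with every entry containing the index $i$ set to zero. Then $\|\bJ^{[i]}\|_*\le\|\bJ\|_*$. Let $\bX^{[i]}$ be the corresponding solution, with the same $\bX_0$ and $\bB$. Put $\delta^i=\bX-\bX^{[i]}$ and $\eta_i=G_i(\bX^{[i]},\bJ)$.

Given $(\bX_0,\bB,\bJ^{[i]})$, the variable $\eta_i$ is a sum of independent centered terms, one for each block containing $i$. By the Marcinkiewicz--Zygmund inequality, its conditional $L^s$ norm is at most $C\sum_p(|v^{[i]}|^2/N)^{(p-1)/2}$. Since $\Omega\subset\{\|\bJ^{[i]}\|_*\le K_0+1\}$, the bound \eqref{eq:crude} for $\bX^{[i]}$ shows that $\eta_i$ is tame.

At a site $j\ne i$, replacing $\bJ$ by $\bJ^{[i]}$ in $G_j$ amounts to setting $v_i=0$. So \eqref{eq:multilin} and \eqref{eq:growth} give, on $\Omega$,
\[
|G(\bX^{[i]},\bJ)-G(\bX^{[i]},\bJ^{[i]})|\le|\eta_i|+C|v_i^{[i]}|\le C(1+|\eta_i|+|X_i|+|\delta^i|)\,.
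\]
The process $\delta^i$ solves \eqref{eq:linear}, with $S^0,S^\ell$ the averages of $D\bb,D\bs^\ell$ over the segment from $\bX^{[i]}$ to $\bX$. Its forcing is at most a constant times the last display.

For even $s$, set $\mathcal A(t)=\max_i\bE[\one_\Omega(1+|X_i(t)|^s+|\delta^i_t|^s)]$. This is locally bounded by \eqref{eq:crude}. On $\Omega$ we have $|G_i|\le|\eta_i|+C|\delta^i|$. Also $\|\one_\Omega y_i\|_s\le C\mathcal A^{1/s}$, by the bound on $\|\Lambda\|_{\infty\to\infty}$. Apply Lemma~\ref{lem:energy} to $\delta^i$, and apply It\^o's formula with \eqref{eq:growth} to $(1+|X_i|^2)^{s/2}$. This yields
\[
\mathcal A(t)\le Ce^{Ct}+C\int_0^te^{C(t-\tau)}\mathcal A(\tau)\,d\tau\,.
\]
Gronwall's inequality for $e^{-Ct}\mathcal A(t)$ gives $\mathcal A(t)\le C'e^{C't}$. The bounds on $G_i$, $y_i$ and $u$ follow.
\end{proof}

\section{Derivatives in the couplings}
Fix an order $p$ and put $n=N^{p-1}$. We treat all entries of $\bJ$ as free variables. For a nonempty list $\alpha=(\pi_1,\dots,\pi_{|\alpha|})$ of permutations of $p$ indices, and for $e\in[N]^p$, set
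\[
\partial_e^\alpha=\prod_{i\le|\alpha|}\frac{\partial}{\partial J_{\pi_ie}}\,.
\]
Every mixed derivative in the entries of the block of $e$ has this form. The goal of this section is the following bound.

\begin{prop}\label{prop:F}
Fix $\alpha$ and $\eps>0$. Uniformly over deterministic $\kappa\in[-1,1]^{[N]^p}$, the following are tame:
\[
\textup{(i)}\ \ \frac1n\sum_e\kappa_e\,\partial_e^\alpha F\,,\qquad\textup{(ii)}\ \ \partial_e^\alpha F\ \text{ for each }e\,,\qquad\textup{(iii)}\ \ N^{1/2-\eps}\Big(\frac1n\sum_e|\partial_e^\alpha F|^2\Big)^{1/2}.
\]
\end{prop}

\subsection{Three seminorms and entrywise products}
An \emph{array} is a random matrix $Y=(Y_{je})$ with $j\in[N]$ and $e\in[N]^p$. Its columns are denoted $Y_e$. For even $q$ define
\[
\sS_q(Y)^q=\frac1N\Tr\Big(\frac{YY^T}n\Big)^{q/2},\qquad\sC_q(Y)^q=\frac1{Nn}\sum_e|Y_e|^q,\qquad\sT(Y)=\frac{|Y\kappa|}{n\sqrt N}\,.
\]
By H\"older's inequality and its Schatten analogue, these seminorms are invariant, of degrees $q$, $q$ and $2$. An array is \emph{regular} if $\sS_q(Y)$ and $\sC_q(Y)$ are tame for all even $q$. It is \emph{balanced} if, in addition, $\sT(Y)$ is tame uniformly in $\kappa$. Vector-valued arrays are treated componentwise or, equivalently, by stacking their components.

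For $w\in\bR^N$ put $|w|_q=(N^{-1}\sum_j|w_j|^q)^{1/q}$. Call $w$ \emph{tame} if $|w|_q$ is tame for every $q$. Let $r_j(Y)^2=n^{-1}\sum_eY_{je}^2$. These are the diagonal entries of $YY^T/n$, so Jensen's inequality gives
\begin{equation}\label{eq:rows}
|r(Y)|_q\le\sS_q(Y)\,.
\end{equation}

\begin{lem}\label{lem:closure}
The following arrays are balanced:
\begin{enumerate}
\item[(a)] $QY$, if $Y$ is balanced and $\|Q\|$ is tame;
\item[(b)] $(w_jY^1_{je}\cdots Y^l_{je})$, if $l\ge2$, $w$ is tame and $Y^1,\dots,Y^l$ are regular;
\item[(c)] $H$, if $\sqrt N\,\sC_q(H)$ is tame for all $q$;
\item[(d)] $H$, if $\sC_q(H)$ is tame for all $q$ and, for some permutation $\pi$, $H_{je}=0$ unless $j=(\pi e)_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is invariance. For (c), we have $\sS_q(H)\le\sqrt N\sC_2(H)$ because the Schatten $q$-norm is at most the Hilbert--Schmidt norm. Also $\sT(H)\le\sqrt N\sC_2(H)$ by the triangle inequality. In (d), the rows have disjoint supports, each of size at most $n$. Jensen's inequality then gives $\sS_q(H)\le\sC_q(H)$ and $\sT(H)\le\sC_2(H)$.

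For (b), we first show that $\diag(w)Y$ is regular when $Y$ is. The Schatten H\"older inequality gives $\sS_q(\diag(w)Y)\le|w|_{2q}\sS_{2q}(Y)$. Next, by H\"older's inequality,
\[
\Big(\sum_jw_j^2Y_{je}^2\Big)^{q/2}\le|Y_e|^{q-1}\Big(\sum_jw_j^{2q}Y_{je}^2\Big)^{1/2}.
\]
Averaging over $e$ and using Cauchy--Schwarz,
\[
\sC_q(\diag(w)Y)^q\le\sC_{2q-2}(Y)^{q-1}\Big(\frac1N\sum_jw_j^{2q}\,r_j(Y)^2\Big)^{1/2}.
\]
This is tame by \eqref{eq:rows}.

It remains to show that $H_{je}=Y_{je}Y'_{je}$ is balanced when $Y,Y'$ are regular. Clearly $\sC_q(H)\le\sC_{2q}(Y)\sC_{2q}(Y')$. Cauchy--Schwarz in each row gives
\[
\sT(H)\le|r(Y)|_4\,|r(Y')|_4\le\sS_4(Y)\,\sS_4(Y')\,.
\]
For $\sS_q$ we use a weighted form of Schur's bound on entrywise products (cf.\ \cite[Chapter 5]{HJ}). Put $\rho_j^2=n^{-1}\sum_e|Y_e|^2(Y'_{je})^2$. For $\xi\in\bR^N$,
\[
|H^T\xi|^2=\sum_e\Big(\sum_j\xi_jY'_{je}Y_{je}\Big)^2\le\sum_e|Y_e|^2\sum_j\xi_j^2(Y'_{je})^2=n\sum_j\xi_j^2\rho_j^2\,.
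\]
Thus $HH^T/n\le\diag(\rho^2)$, and so $\sS_q(H)\le|\rho|_q$. By H\"older's inequality,
\[
\rho_j^q\le r_j(Y')^{q-1}\Big(\frac1n\sum_e|Y_e|^{2q}(Y'_{je})^2\Big)^{1/2}.
\]
Averaging over $j$ and using \eqref{eq:rows},
\[
\sS_q(H)^q\le\sS_{2q-2}(Y')^{q-1}\Big(\frac1{Nn}\sum_e|Y_e|^{2q}|Y'_e|^2\Big)^{1/2}.
\]
The right side is tame.
\end{proof}

\subsection{Derivatives of the solution}
We identify $u$ with the constant vector $u\one$. We write $\partial^\alpha X$ for the array $(\partial_e^\alpha X_j)_{j,e}$, and similarly for the other fields.

\begin{prop}\label{prop:balanced}
For every $\alpha$, the arrays $\partial^\alpha X$, $\partial^\alpha u$, $\partial^\alpha v$, $\partial^\alpha G$ and $\partial^\alpha y$ are balanced.
\end{prop}

\begin{proof}
Assume the claim for all nonempty lists shorter than $\alpha$; this is vacuous when $|\alpha|=1$. For each field $\Psi\in\{u,v,G,y,\bb,\bs^\ell\}$, define the array $R(\Psi)$ by
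\begin{equation}\label{eq:rem}
\partial_e^\alpha[\Psi(\bX,\bJ)]=D\Psi\;\partial_e^\alpha\bX+R_e(\Psi)\,.
\end{equation}
We show in turn that each $R(\Psi)$ is balanced.

\emph{The field $u$.} Let $\bar\Pi=\one\one^T/N$. Then $R(u)$ is $\bar\Pi$ applied to a sum of entrywise products of two lower derivatives of $X^1$. It is balanced by Lemma~\ref{lem:closure}(a),(b). Since $R(u)=\bar\Pi R(u)$ and $\|\diag(w)\bar\Pi\|=|w|_2$, the array $\diag(w)R(u)$ is also balanced for every tame $w$.

\emph{The fields $v$ and $y$.} For $\psi\in\{\phi,b,\sigma\}$, the Fa\`a di Bruno formula gives
\begin{equation}\label{eq:faa}
R_{je}(\psi)=\partial_g\psi_j\,R_{je}(G)+\partial_y\psi_j\,R_{je}(y)+\partial_u\psi_j\,R_{je}(u)+H_{je}\,.
\end{equation}
Each term of $H$ is a derivative of $\psi_j$ at $Z_j$, multiplied by at least two lower derivatives of $Z_j$. By Lemma~\ref{lem:site}, the derivatives of $\psi_j$ form tame vectors. So $H$ is balanced by Lemma~\ref{lem:closure}(b), and the third term was treated above. For $\psi=\phi$ the first two terms are absent. Hence $R(v)$ is balanced, and so is $R(y)=\Lambda R(v)$.

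\emph{The field $G$.} Apply the Leibniz rule to $G^{(p')}=\bJ^{(p')}(\cdot,v,\dots,v)$. There are three kinds of terms.

If all derivatives fall on one copy of $v$, the contribution to $R(G)$ is $QR(v)$, with $\|Q\|\le C$ on $\Omega$. This is balanced.

If they fall on $l\ge2$ copies of $v$, then by \eqref{eq:multilin} column $e$ has norm at most
\[
\|\bJ\|_*\,N^{-(l-1)/2}\,(|v|/\sqrt N)^{p'-1-l}\,|Y_e^1|\cdots|Y_e^l|\,,
\]
where the $Y^i$ are lower derivatives of $v$. So Lemma~\ref{lem:closure}(c) applies.

In the remaining terms, $p'=p$ and exactly one derivative $\partial/\partial J_{\pi e}$ falls on the tensor. Column $e$ is then supported on the row $(\pi e)_1$. Its entry is bounded by a product of factors $|v_{e_i}|$ and $|Y_e|$, with $Y$ a lower derivative of $v$. By H\"older's inequality and Lemma~\ref{lem:site}, every $\sC_q$ is tame. So Lemma~\ref{lem:closure}(d) applies.

\emph{The fields $\bb$ and $\bs^\ell$.} Their derivatives in $g$ and $y$ are bounded. So the first two terms in \eqref{eq:faa} are balanced by Lemma~\ref{lem:closure}(a), and hence so are $R(\bb)$ and $R(\bs^\ell)$.

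Now $Y=\partial^\alpha X$ solves \eqref{eq:linear} with $Y_0=0$ and
\[
S^0=D\bb\,,\qquad S^\ell=D\bs^\ell,\qquad R^0=R(\bb)\,,\qquad R^\ell=R(\bs^\ell)\,.
\]
Lemma~\ref{lem:energy}, applied to $\sS_q$, $\sC_q$ and $\sT$, shows that $Y$ is balanced. Finally, $Dv$, $DG$ and $Dy$ have tame norms by \eqref{eq:jac}, and $\|D(u\one)\|=2\sqrt u$ is tame. So \eqref{eq:rem} completes the induction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:F}}
By the Fa\`a di Bruno formula, $\partial_e^\alpha F$ is a sum of boundedly many terms
\[
\frac1{N^m}\sum_\bj W_\bj\,Y^1_{j_{i_1}e}\cdots Y^l_{j_{i_l}e}\,.
\]
Here the $Y^i$ are balanced, and $W_\bj$ is $a_\bj$ times a derivative of $f_\bj$. By Lemma~\ref{lem:site} and Minkowski's inequality, $N^{-m}\sum_\bj W_\bj^2$ is tame.

If $l=1$, average $W_\bj$ over the other indices. The term becomes $N^{-1}\langle w,Y_e\rangle$, with $|w|_2$ tame and $Y$ balanced. If $l\ge2$, use
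\[
|x_1\cdots x_l|\le\sum_i(x_i^2+x_i^{2l})\,.
\]
By Lemma~\ref{lem:closure}(b), the absolute value of the term is then bounded by a sum of expressions of the same form, with $w$ and $Y$ nonnegative. For these we take $\kappa\equiv1$ in $\sT$.

It is therefore enough to treat $\xi_e=N^{-1}\langle w,Y_e\rangle$. We have $\|Y\|\le\sqrt n\,N^{1/q}\sS_q(Y)$ and $|Y_e|\le\sqrt N\,\sC_{2p}(Y)$. Hence
\[
\Big|\frac1n\sum_e\kappa_e\xi_e\Big|\le|w|_2\sT(Y),\qquad|\xi_e|\le|w|_2\sC_{2p}(Y),\qquad\Big(\frac1n\sum_e\xi_e^2\Big)^{1/2}\le N^{-\frac12+\frac1q}|w|_2\sS_q(Y)\,.
\]
Taking $q\ge1/\eps$ proves all three claims.\qed

\section{Universality of expectations: Proof of Theorem~\ref{thm:main}}
We use the interpolation and re-expansion scheme of Knowles and Yin \cite{KY}. We may change one order at a time, so suppose that only the order $p$ differs. Put $k=k_p$ and $n=N^{p-1}$, and assume $s\ge2$. By duality it suffices to compare the expectations of $\zeta F$, where $\zeta=\zeta(\bX_0)$ is bounded and $\|\zeta\|_{s/(s-1)}\le1$. Put $\Phi(\bA)=\bE[\zeta F\mid\bA]$. Call a quantity \emph{negligible} if it is at most $Ce^{CT-\sqrt N/C}$.

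\subsection{Interpolation}
Let $\nu_\fe,\tilde\nu_\fe$ be the two laws of a block. Under $\bE^\theta$, let the blocks be independent with laws $\nu_\fe^\theta=\theta\nu_\fe+(1-\theta)\tilde\nu_\fe$. This law is admissible, and
\begin{equation}\label{eq:interp}
\frac d{d\theta}\bE^\theta\Phi=\sum_\fe\int\bE^\theta[\Phi(\bA^{\fe\to\omega})]\,(\nu_\fe-\tilde\nu_\fe)(d\omega)\,.
\end{equation}
Here $\bA^{\fe\to\omega}$ has block $\fe$ replaced by $\omega$. Fix $\fe$ and $\theta$, and set
\[
h(\omega)=\bE^\theta\big[\one\{\|\bJ^{\fe\to0}\|_*\le K_0\}\,\Phi(\bA^{\fe\to\omega})\big],\qquad\Omega_\fe=\{\|\bJ^{\fe\to0}\|_*\le K_0,\ |A_\fe|\le\sqrt N\}\,.
\]
The function $h$ is smooth. We have $\Omega_\fe\subset\Omega$, and $\bP(\Omega_\fe^c)\le Ce^{-\sqrt N/C}$ under every admissible law. By \eqref{eq:crudeF}, the $\fe$-th term of \eqref{eq:interp} equals $\int_{|\omega|\le\sqrt N}h\,d(\nu_\fe-\tilde\nu_\fe)$ up to a negligible error.

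\subsection{Expansion around a common configuration}
Let $M,\tilde M,M^\theta$ be the moment generating functions of $\nu_\fe,\tilde\nu_\fe,\nu_\fe^\theta$. Let $\kappa_{\fe,\gamma}$, indexed by multi-indices $\gamma$, be the Taylor coefficients of $(M-\tilde M)/M^\theta$ at zero. They vanish for $|\gamma|\le k$, and they are bounded by constants depending only on $|\gamma|$, $p$ and $C_\star$. For every polynomial $Q$ of degree at most $k+2$,
\begin{equation}\label{eq:poly}
\int Q\,d(\nu_\fe-\tilde\nu_\fe)=\sum_{k<|\gamma|\le k+2}\kappa_{\fe,\gamma}\int\partial^\gamma Q\,d\nu_\fe^\theta\,.
\end{equation}
To see this, compare coefficients in $M-\tilde M=((M-\tilde M)/M^\theta)\,M^\theta$.

Let $Q$ be the Taylor polynomial of $h$ at zero of degree $k+2$. Setting a block to zero preserves admissibility, so the coefficients of $Q$ are at most $Ce^{CT}$, by Lemma~\ref{lem:site} and Proposition~\ref{prop:F}(ii). Restricting the integrals in \eqref{eq:poly} to $|\omega|\le\sqrt N$ thus costs a negligible error. For $0\le|\gamma|\le k+2$,
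\[
|\partial^\gamma(h-Q)(\omega)|\le C|\omega|^{k+3-|\gamma|}\sum_{|\gamma'|=k+3}\int_0^1|(\partial^{\gamma'}h)(\lambda\omega)|\,d\lambda\,.
\]
Multiplying one block by $\lambda\in[0,1]$ also preserves admissibility. Each derivative in $\omega$ carries a factor $n^{-1/2}$. So by H\"older's inequality and Proposition~\ref{prop:F}(ii), the integral of the last display over $|\omega|\le\sqrt N$ is at most $Ce^{CT}n^{-(k+3)/2}$. This holds against each of $\nu_\fe$, $\tilde\nu_\fe$ and $\nu_\fe^\theta$. We may therefore replace $Q$ by $h$ on both sides of the restricted identity, at this cost.

Choose a representative $e\in\fe$, and for each $\gamma$ a list $\alpha$ describing the same derivative. Then
\[
\int_{|\omega|\le\sqrt N}\partial^\gamma h\,d\nu_\fe^\theta=n^{-|\gamma|/2}\,\bE^\theta[\one_{\Omega_\fe}\,\zeta\,\partial_e^\alpha F]\,.
\]
By Proposition~\ref{prop:F}(ii), replacing $\Omega_\fe$ by $\Omega$ costs a negligible error. All terms are now evaluated at the same configuration and on the same event. Summing over the at most $Nn$ blocks gives
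\[
\frac d{d\theta}\bE^\theta\Phi=\sum_{k<|\alpha|\le k+2}n^{-|\alpha|/2}\,\bE^\theta\Big[\one_\Omega\,\zeta\sum_e\kappa_e^\alpha\,\partial_e^\alpha F\Big]+O\big(e^{CT}Nn\cdot n^{-(k+3)/2}\big)\,,
\]
with bounded deterministic $\kappa_e^\alpha$. By Proposition~\ref{prop:F}(i), the sum is at most $Ce^{CT}n^{1-(k+1)/2}$. Since $N\le n$, the error term obeys the same bound. Integrating over $\theta\in[0,1]$ proves the theorem.\qed

\section{Concentration: Proof of Theorem~\ref{thm:conc}}
We may assume $s\ge2$ and $\eps<1/2$. We first fix $\bt$ and treat the noise and the couplings separately. Put $\Psi(\bA)=\bE[F\mid\bX_0,\bA]$.

\subsection{The Brownian motions}
We use the Maurey--Pisier rotation argument \cite{Pi}. Let $\bB'$ be an independent copy of $\bB$, and drive the system by $\bB\cos\theta+\bB'\sin\theta$. The solution is differentiable in $\theta$, for the same reason as in $\bJ$. By Jensen's inequality and rotation invariance,
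\[
\|\one_\Omega(F-\Psi)\|_s\le\tfrac\pi2\,\|\one_\Omega\dot F\|_s\,,
\]
where the dot denotes the derivative at $\theta=0$.

Let $U_t$ be the fundamental solution of the linearization of \eqref{eq:sde}, and let $\Sigma_t$ be the block-diagonal matrix with blocks $\sigma_j$. Variation of constants gives $\dot\bX_t=U_t\int_0^tU_\tau^{-1}\Sigma_\tau\,d\bB'_\tau$. Moreover $\dot F=\sum_l\langle\xi_l,\dot\bX_{t_l}\rangle$, where $\sqrt N|\xi_l|$ is tame by \eqref{eq:jac} and Lemma~\ref{lem:site}. Given $(\bX_0,\bA,\bB)$, the $l$-th term is a centered Gaussian variable with variance at most
\[
|\xi_l|^2\int_0^{t_l}\|U_{t_l}U_\tau^{-1}\|^2\,\|\Sigma_\tau\|^2\,d\tau\,.
\]
Lemma~\ref{lem:energy}, for the Schatten $q$-norm and started at time $\tau$, shows that $N^{-1/q}\|U_tU_\tau^{-1}\|$ is tame. By Lemma~\ref{lem:site}, so is $N^{-1/q}\|\Sigma_\tau\|$. Take $q$ large, and use \eqref{eq:crudeF} off $\Omega$. This gives $\|F-\Psi\|_s\le Ce^{CT}N^{-1/2+\eps}$.

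\subsection{The couplings}
Let $\bA'$ be an independent copy of $\bA$, and put $\Psi^\fe=\Psi(\bA^{\fe\to A'_\fe})$. The $L^s$ Efron--Stein inequality \cite[Theorem 2]{BBLM}, applied given $\bX_0$, yields
\[
\|\Psi-\bE[F\mid\bX_0]\|_s\le C\,\Big\|\Big(\sum_\fe(\Psi-\Psi^\fe)^2\Big)^{1/2}\Big\|_s\,.
\]
Consider the event that $\|\bJ\|_*\le K_0$ and all blocks of $\bA$ and $\bA'$ have norm at most $N^\eps/2$. Its complement has probability at most $Ce^{-N^\eps/C}$, and is handled by \eqref{eq:crudeF}. On the event, the segment from $\bA$ to $\bA^{\fe\to A'_\fe}$ stays in $\Omega$.

For blocks of order $p$, expand $\Psi^\fe-\Psi$ to second order at $\bA$. By Proposition~\ref{prop:F}(iii), the first and second order terms contribute at most $Ce^{CT}N^{-1/2+3\eps}$. The remainder is evaluated with block $(1-\lambda)A_\fe+\lambda A'_\fe$, which gives an admissible law. By Proposition~\ref{prop:F}(ii) and Minkowski's inequality, the remainders contribute at most
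\[
Ce^{CT}(Nn)^{1/2}(N^\eps n^{-1/2})^3\le Ce^{CT}N^{-1/2+3\eps}\,.
\]
After renaming $\eps$, we have $\|F-\bE[F\mid\bX_0]\|_s\le Ce^{CT}N^{-1/2+\eps}$. By Theorem~\ref{thm:main}, the same bound holds for $F-\tilde F$.

\subsection{Uniformity in time}
Let $\Delta(\bt)$ be either of these two differences. Take a weighted geometric mean of the bound just proved and the second bound in \eqref{eq:crudeF}. With weight $\lambda=\eps/(c_0+1)$ on the latter,
\[
\|\Delta(\bt)-\Delta(\bt')\|_s\le Ce^{CT}N^{-1/2+2\eps}|\bt-\bt'|^{\lambda/2}\,.
\]
For $s>2r/\lambda$, Kolmogorov's continuity criterion bounds the supremum as claimed. For the almost sure statement take $\eps=1/8$, $s=8$ and $c$ small, and apply the Borel--Cantelli lemma.\qed

\section{Optimality: Proof of Theorem~\ref{thm:sharp}}
All the examples have $d=1$ and $\sigma=0$. Put $n=N^{p-1}$.

(a) Take $\phi_j\equiv1$, $b_j=x+g^{(p)}$ and $\bX_0=0$. Then $X_j(T)=(e^T-1)G_j^{(p)}$, and $G_j^{(p)}$ is a normalized sum of $n$ i.i.d.\ variables. Its first $k$ cumulants agree under the two laws. Its $(k+1)$-st cumulants differ by $n^{-(k-1)/2}$ times the difference of the $(k+1)$-st moments of $\nu$ and $\tilde\nu$. Take $F=N^{-1}\sum_jX_j(T)^{k+1}$.

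(b) Use the same system with $\phi_j=\one\{j=1\}$. At $T=\log(1+\sqrt n)$ we have $X_j(T)=A_{(j,1,\dots,1)}$. Take $F=N^{-1}\sum_j\cos(\lambda X_j(T)+\lambda')$, with $\lambda,\lambda'$ chosen so that this function has different integrals under $\nu$ and $\tilde\nu$.

(c) Take $\dot\bX=\bJ\bX$ with $\bX_0$ standard Gaussian. The top eigenvalue of $\bJ$ is at least $|J_{12}|$. Hence $\bE|\bX_T|^2=\bE\Tr e^{2T\bJ}\ge\bE e^{2T|J_{12}|}=\infty$.

(d) Take $P=2$, $\phi_j=x$, and $y_j=X_1$ for all $j$. Then $\|\Lambda\|_{\infty\to\infty}=1$ but $\|\Lambda\|=\sqrt N$. Let $b_1=g$, let $b_j=y$ for $j\ge2$, and let $\bX_0=(1,0,\dots,0)$. The matrices have zero diagonal. Their other entries are i.i.d., centered Poisson$(1)$ for $\bA$ and standard Gaussian for $\tilde\bA$.

With $\Gamma=\sum_{j\ge2}J_{1j}$ we have $\ddot X_1=\Gamma X_1$ and $\dot X_1(0)=0$. So
\[
F=\frac1N\sum_jy_j(T)=X_1(T)=\sum_{l\ge0}\frac{\Gamma^lT^{2l}}{(2l)!}\,.
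\]
In the Poisson case, the $l$-th cumulant of $\Gamma$ is $(N-1)N^{-l/2}\ge0$ for $l\ge2$. Hence $\bE\Gamma^l\ge\tbE\Gamma^l$ for all $l$. For $l=2i+3$, keep only the partitions into one fixed triple and $i$ pairs. This gives
\[
\liminf_{N\to\infty}\sqrt N\,\big(\bE F-\tbE F\big)\ge\sum_{i\ge0}\frac{(2i-1)!!\;T^{4i+6}}{(4i+6)!}\,.
\]
Since $(2i-1)!!$ grows faster than any geometric sequence, the right side grows faster than any exponential in $T$.\qed

\begin{thebibliography}{99}
\bibitem{ALLPT} R. Adamczak, R. Lata{\l}a, A. Litvak, A. Pajor and N. Tomczak-Jaegermann. Chevet type inequality and norms of submatrices. \emph{Studia Math.} 210 (2012).
\bibitem{AH} M. Arnese and K. Hu. Quantitative propagation of chaos and universality for asymmetric Langevin spin glass dynamics. arXiv:2604.05234.
\bibitem{BLM} M. Bayati, M. Lelarge and A. Montanari. Universality in polytope phase transitions and message passing algorithms. \emph{Ann. Appl. Probab.} 25 (2015).
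\bibitem{BADG} G. Ben Arous, A. Dembo and A. Guionnet. Cugliandolo--Kurchan equations for dynamics of spin-glasses. \emph{Probab. Theory Related Fields} 136 (2006).
\bibitem{BAG} G. Ben Arous and A. Guionnet. Symmetric Langevin spin glass dynamics. \emph{Ann. Probab.} 25 (1997).
\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart. Moment inequalities for functions of independent random variables. \emph{Ann. Probab.} 33 (2005).
\bibitem{CCM} M. Celentano, C. Cheng and A. Montanari. The high-dimensional asymptotics of first order methods with random data. arXiv:2112.07572.
\bibitem{Ch} S. Chatterjee. A generalization of the Lindeberg principle. \emph{Ann. Probab.} 34 (2006).
\bibitem{CL} W.-K. Chen and W.-K. Lam. Universality of approximate message passing algorithms. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{DG} A. Dembo and R. Gheissari. Diffusions interacting through a random matrix: universality via stochastic Taylor expansion. \emph{Probab. Theory Related Fields} 180 (2021). arXiv:2006.13167.
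\bibitem{DLZ} A. Dembo, E. Lubetzky and O. Zeitouni. Universality for Langevin-like spin glass dynamics. \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{Di} S. Dirksen. Tail bounds via generic chaining. \emph{Electron. J. Probab.} 20 (2015), no.~53.
\bibitem{Han} Q. Han. Entrywise dynamics and universality of general first order methods. \emph{Ann. Statist.} 53 (2025). arXiv:2406.19061.
\bibitem{HJ} R. Horn and C. Johnson. \emph{Topics in Matrix Analysis}. Cambridge University Press, 1991.
\bibitem{KY} A. Knowles and J. Yin. Anisotropic local laws for random matrices. \emph{Probab. Theory Related Fields} 169 (2017).
\bibitem{Pi} G. Pisier. Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
\bibitem{SCS} H. Sompolinsky, A. Crisanti and H.-J. Sommers. Chaos in random neural networks. \emph{Phys. Rev. Lett.} 61 (1988).
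\bibitem{Ta} M. Talagrand. The supremum of some canonical processes. \emph{Amer. J. Math.} 116 (1994).
\bibitem{To} J. Touboul. Universality in randomly connected neural networks: old and new on a conjecture of Geman and Hwang. arXiv:2610.38893.
\end{thebibliography}
\end{document}
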